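\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\ax{\tilde a}
\def\GeV{\,{\rm GeV}}
\def\TeV{\,{\rm TeV}}
\def\PeV{\,{\rm PeV}}
\def\keV{\,{\rm keV}}
\newcommand{\rat}[3]{\left(\frac{#1}{#2}\right)^{#3}}

\title{\bf Axino dark matter and X-ray lines\\ with heavy superpartners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A DFSZ axino decaying through trilinear R-parity violation has been proposed as the source of a 3.5 keV line, at the price of a stau near 100 GeV. We show that the same model contains a decay amplitude that grows with the superpartner masses. It comes from a renormalizable axino--lepton--Higgs coupling. This coupling vanishes at tree level, and we obtain it in closed form at one loop for a general spectrum. It dominates the decay once the superpartners are heavier than a few TeV. For $\lambda_{233}\simeq10^{-2}$ and sleptons of several hundred TeV, a 7 keV axino has a radiative lifetime of $10^{28}$ s and the observed abundance, while the induced neutrino mass is only 0.03 eV. The line therefore needs no light superpartner, and the known neutrino-mass objection to it does not apply. The same amplitude gives X-ray limits on R-parity violation that tighten as the superpartners become heavier.
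\end{abstract}

\section{Introduction}

A supersymmetric (SUSY) theory with a Peccei--Quinn (PQ) symmetry contains the axino $\ax$, a neutral fermion whose couplings are suppressed by the axion decay constant $f_a$. A light axino can be the dark matter (DM). With R-parity violation (RPV) it decays slowly to $\gamma\nu$ and produces a line at half its mass.

The 3.5 keV feature reported in~\cite{Bulbul,Boyarsky} corresponds to a mass of 7 keV and a radiative lifetime of about $10^{28}$ s. Later searches strongly disfavor a DM origin~\cite{Dessert,Roach}, although a residual with a global significance of $2$--$2.5\sigma$ has recently been reported in XRISM data~\cite{Zadorozhna}. We use these numbers as a benchmark for comparison with earlier work. Our calculation does not depend on the feature being real.

The first axino interpretations used bilinear RPV and the anomaly vertex, and needed either $f_a\lesssim10^9\GeV$ or a very light bino~\cite{Kong,ChoiSeto}. Liew~\cite{Liew} turned to the trilinear coupling $\lambda_{i33}$ in the DFSZ model. A tau--stau loop gave
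\begin{equation}
\tau_\gamma\simeq8.7\times10^{27}\,{\rm s}\,
\rat{10^{-4}}{\lambda_{i33}\hat g}{2}\rat{7\keV}{m_{\ax}}{3}
\rat{f_a}{10^8v}{2}\rat{m_{\tilde\tau_R}}{100\GeV}{4},
\label{eq:liew}
\end{equation}
where $v$ is the Higgs vacuum expectation value (VEV) and $\hat g\sim10^{-2}$ is a mixing factor. This allows $f_a\sim10^9$--$10^{11}\GeV$, provided that the stau is light.

Colucci, Dreiner, Staub and Ubaldi~\cite{CDSU} then argued, from the anomaly vertex, that neutrino masses make the decay too slow unless a neutralino is lighter than about 10 GeV. A known way out is to give the operators $L_iH_u$ and $H_dH_u$ different PQ charges. The axino then mixes with neutrinos at tree level and decays like a sterile neutrino~\cite{Chun,ChunKim,Bae}. This option is closed for a lepton doublet with a PQ-invariant coupling $\lambda_{i33}$, as we recall in Section~\ref{sc:fr}. The most complete study of the model with such couplings that we know of is by Colucci, Dreiner and Ubaldi~\cite{CDU}. They estimated the one-loop decay diagrams and found two that matter: the sfermion loop, and a $W$ loop combined with a tree-level axino--neutrino mixing.

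Here we determine the leading decay amplitude of this model for heavy superpartners. The tree-level mixing estimated in~\cite{CDU} cancels, up to a remainder that decouples. At one loop there is a mixing mass that does not decouple,
\begin{equation}
m_{\ax\nu_i}=\frac{\sqrt2\,\mu v}{3f_a}\,\frac{P_i\kappa_i+P_i'\kappa_i'}{16\pi^2}.
\label{eq:intro}
\end{equation}
Here $\mu$ is the Higgsino mass, $\kappa_i$ and $\kappa_i'$ measure slepton--Higgs mixing, and $P_i,P_i'$ are functions of mass ratios, given in Eqs.~(\ref{eq:P}) and~(\ref{eq:Pp}). A trilinear coupling alone generates $\kappa_i$ and $\kappa_i'$. At fixed $\lambda_{i33}$ and $f_a$, the lifetime then falls as the inverse square of the superpartner scale, whereas Eq.~(\ref{eq:liew}) rises as its fourth power.

Several ingredients are known. Trilinear RPV induces soft bilinear terms by running~\cite{dCW,Nardi,JV}, and Ref.~\cite{CDSU} noted that the resulting sneutrino VEVs let the axino decay. Gaugino loops with slepton--Higgs mixing are familiar from neutrino masses~\cite{DL}. Loops are also known to dominate the singlino mass in high-scale SUSY~\cite{IKT}. To our knowledge, Eq.~(\ref{eq:intro}) and its consequences are new.

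Section~\ref{sc:fr} defines the model. Section~\ref{sc:ax} derives the decay rate and compares it with the neutrino mass. Section~\ref{sc:co} treats the relic abundance, X-ray limits and collider prospects.

\section{Framework}
\label{sc:fr}

\subsection{The supersymmetric DFSZ model}

We group $H_d\equiv L_0$ and the lepton doublets $L_i$ into $L_\alpha$. Below the PQ scale, the DFSZ model~\cite{DFSZ} has the superpotential
\begin{equation}
W=e^{\sqrt2A/(3f_a)}\,\mu_\alpha L_\alpha H_u+W_{\rm Yukawa}
+\tfrac12\lambda_{ijk}L_iL_jE_k+\lambda'_{ijk}L_iQ_jD_k .
\label{eq:W}
\end{equation}
The axion multiplet $A\supset ia/\sqrt2$ is canonically normalized. The exponent is fixed by requiring that three quark families give the QCD angle $a/f_a$. We do not rotate the matter fields by $A$, so the anomaly vertices arise from loops of these fields. We assume that SUSY is broken softly, take all parameters real, and work to first order in $1/f_a$ and in RPV. As in~\cite{Liew}, the axino mass $m_{\ax}$ is an input.

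\subsection{R-parity violating terms}

We are interested in $\lambda_{i33}$ and $\lambda'_{i33}$. If either operator is PQ invariant, then $L_i$ has the same PQ charge as $H_d$, because the tau and bottom Yukawa couplings are invariant too. This is why one exponential multiplies both bilinear terms in Eq.~(\ref{eq:W}). Running acts on $L_\alpha$ by wave-function renormalization and preserves this form.

At each scale we can therefore choose a basis with $\mu_i=0$ and $\mu_0=\mu$. In it the axino couples to matter only through $W\supset\xi AH_dH_u$, where
\begin{equation}
\xi=\frac{\sqrt2\,\mu}{3f_a}.
\end{equation}

We write $H_u$ as the column $(H_u^+,H_u^0)^T$ and $L_\alpha$ as the row $(-e_\alpha,\nu_\alpha)$. The sign of $\mu$ is then opposite to that in~\cite{Martin}. Let $u,d,\ell_i$ be the fermions in $H_u,H_d,L_i$, and define the scalar columns $\Phi_u=H_u$, $\Phi_d=H_d^\dagger$ and $\Phi_i=\tilde L_i^\dagger$. In two-component notation,
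\begin{align}
-\mathcal L={}&\mu\,du+\tfrac12M_a\chi^a\chi^a+\xi\,\ax\,(d\,\Phi_u+\Phi_d^\dagger u)\nonumber\\
&+\sqrt2\,g_a\chi^a\big(\Phi_u^\dagger T^au-d\,T^a\Phi_d-\ell_iT^a\Phi_i\big)+{\rm h.c.}
\label{eq:L}
\end{align}
For the winos $(g_a,T^a,M_a)=(g,\sigma^a/2,M_2)$, and for the bino $(g_a,T^a,M_a)=(g',1/2,M_1)$.

The scalar mass terms are $\Phi_p^\dagger\mathcal M^2_{pq}\Phi_q$ with $p,q\in\{u,d,i\}$. We take $\mathcal M^2_{ij}=m_i^2\delta_{ij}$. The soft RPV entries are $\mathcal M^2_{iu}=b_i$ and $\mathcal M^2_{id}=m^2_{id}$.

Let the superpartners be much heavier than $v=174\GeV$. The Higgs block then has a null vector $(s_\beta,c_\beta)=(\sin\beta,\cos\beta)$, and an eigenvector $(c_\beta,-s_\beta)$ with eigenvalue $m_A^2$. Define
\begin{equation}
\kappa_i=-\frac{b_is_\beta+m^2_{id}c_\beta}{m_i^2},\qquad
\kappa_i'=-\frac{b_ic_\beta-m^2_{id}s_\beta}{m_i^2}.
\label{eq:kappa}
\end{equation}
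The light doublet $H$ enters as $(\Phi_u,\Phi_d,\Phi_i)\supset(s_\beta,c_\beta,\kappa_i)H$, so $\kappa_iv$ is the sneutrino VEV.

The Euclidean scalar propagator is $G=(x+\mathcal M^2)^{-1}$ with $x=k^2$. Expanding it to first order in the RPV entries gives
\begin{align}
G_{iu}&=\frac{m_i^2}{x+m_i^2}\left(\frac{\kappa_is_\beta}{x}+\frac{\kappa_i'c_\beta}{x+m_A^2}\right),\qquad
G_{id}=\frac{m_i^2}{x+m_i^2}\left(\frac{\kappa_ic_\beta}{x}-\frac{\kappa_i's_\beta}{x+m_A^2}\right),\nonumber\\
G_{uu}-G_{dd}&=-\frac{m_A^2\cos2\beta}{x(x+m_A^2)} .
\label{eq:G}
\end{align}

\section{Axino decay with heavy superpartners}
\label{sc:ax}

\subsection{Axino--neutrino mixing}

Below the superpartner masses, gauge invariance allows one renormalizable interaction of the axino with Standard Model fields,
\begin{equation}
-\mathcal L_{\rm eff}=y_i\,\ax\,\ell_iH+{\rm h.c.}
\label{eq:portal}
\end{equation}
It gives the mixing mass $m_{\ax\nu_i}=y_iv$. We find $y_i$ by matching at zero external momentum.

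\paragraph{Tree level.}
The Higgsino mass and the axino couplings in Eq.~(\ref{eq:L}) combine into
$\mu\,(d+\xi\ax\Phi_d^\dagger/\mu)(u+\xi\ax\Phi_u/\mu)$.
Integrating out the Higgsinos sets both brackets to zero at leading order in $v$. The gauginos then couple to
\[
\sqrt2\,g_a\left[(\xi/\mu)\cos2\beta\;\ax\,H^\dagger T^aH-\kappa_i\,\ell_iT^aH\right].
\]
Integrating them out as well, we obtain
\begin{equation}
-\mathcal L_{\rm tree}=-\frac{v^2}{4}\left(\frac{g^2}{M_2}+\frac{g'^2}{M_1}\right)
\left(\kappa_i\nu_i-\frac{\xi v}{\mu}\cos2\beta\;\ax\right)^2+{\rm h.c.}
\label{eq:tree}
\end{equation}
The $\nu\nu$ term is the usual tree-level neutrino mass. The $\ax\nu$ term is cubic in $v$ and belongs to a dimension-six operator. Hence $y_i=0$ at tree level.

Reference~\cite{CDU} uses the basis without sneutrino VEVs. There the mass matrix has an $\ax\nu_i$ entry of order $\mu_iv/f_a$, which was taken as an estimate of the mixing mass. However, this entry is part of a term proportional to $\ax\,(\mu_0\tilde H_d^0+\mu_i\nu_i)$, and the combination in brackets is the heavy Higgsino. The entry drops out on projecting onto the light neutrinos, leaving Eq.~(\ref{eq:tree}).

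\paragraph{One loop.}
We work in the unbroken phase and neglect the Yukawa coupling of the external lepton $\ell_i$. Its square is much smaller than $g^2$ for $i=1,2$, and also for $i=3$ at moderate $\tan\beta$.

A one-loop contribution to Eq.~(\ref{eq:portal}) is either a vertex graph or a tree vertex with a light--heavy mixing on one leg. Mixing on the $H$ leg does not contribute, since no tree vertex contains both $\ax$ and $\ell_i$. Kinetic mixings vanish at zero momentum. Gauge boson exchange only dresses tree amplitudes, which are zero. Three graphs remain.
\begin{itemize}
\item[(a)] A triangle. The axino emits a Higgsino and a scalar. The scalar converts $\ell_i$ into a gaugino, which meets the Higgsino at the $H$ vertex.
\item[(b)] A gaugino--scalar loop mixes $\ell_i$ with the Higgsino, which couples to $\ax H$.
\item[(c)] A Higgsino--Higgs loop mixes $\ax$ with the bino, which couples to $\ell_iH$.
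\end{itemize}
The trilinear RPV vertices cannot replace the gaugino vertex of $\ell_i$. In (a) they would have to absorb a Higgs or Higgsino line, and in (b) they would have to share both loop lines with a vertex of $u$. Neither is possible at first order in RPV.

All three graphs follow from one formula. Write the fermion terms as
\[
-\mathcal L=\tfrac12\psi^T\big(\mathsf M+U^p\Phi_p+V^p\Phi_p^\dagger\big)\psi+{\rm h.c.},
\]
where $\mathsf M$ includes a constant background $H$. Scalar exchange shifts $\mathsf M$ by
\begin{equation}
\Delta\mathsf M=-\int_kG_{pq}\,\big(U^pSV^q+V^qSU^p\big),\qquad
S=\mathsf M^\dagger(x+\mathsf M\mathsf M^\dagger)^{-1}.
\label{eq:master}
\end{equation}
Here $\int_k=(16\pi^2)^{-1}\int_0^\infty x\,dx$, and isospin indices are summed. At $H=0$ the nonzero entries of $S$ that we need are $S_{\chi^a\chi^a}=M_a/(x+M_a^2)$ and $S_{du}=\mu/(x+\mu^2)$.

For (a) we need $S$ to first order in $H$. Its variation is
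\[
\delta S=x\,(x+\mathsf M^\dagger\mathsf M)^{-1}\,\delta\mathsf M^\dagger\,(x+\mathsf M\mathsf M^\dagger)^{-1}-S\,\delta\mathsf M\,S .
\]
Equation~(\ref{eq:L}) gives $\delta\mathsf M_{\chi^au}=\sqrt2g_as_\beta H^\dagger T^a$ and $\delta\mathsf M_{\chi^ad}=-\sqrt2g_ac_\beta T^aH$, so
\begin{equation}
S_{\chi^au}=\sqrt2\,g_aT^aH\,\frac{xs_\beta+M_a\mu c_\beta}{(x+M_a^2)(x+\mu^2)} .
\end{equation}
The vertices are $U^i_{\ell_i\chi^a}=-\sqrt2g_aT^a$ and $V^d_{u\ax}=\xi$. Summing $2g_a^2T^aT^a$ over the generators of each gauge group gives $\gamma_1=g'^2/2$ and $\gamma_2=3g^2/2$. With $a=1,2$ now labeling the groups,
\begin{equation}
y_i^{\rm(a)}=\xi\sum_a\gamma_a\int_kG_{id}\,\frac{xs_\beta+M_a\mu c_\beta}{(x+M_a^2)(x+\mu^2)} .
\label{eq:ya}
\end{equation}

For (b) the second vertex is $V^u_{\chi^au}=\sqrt2g_aT^a$. The loop generates a mass term $\delta\mu_i\,\ell_iu$, so the light lepton acquires the component $d=-(\delta\mu_i/\mu)\ell_i$. Thus
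\begin{equation}
y_i^{\rm(b)}=-\xi s_\beta\frac{\delta\mu_i}{\mu},\qquad
\delta\mu_i=\sum_a\gamma_aM_a\int_k\frac{G_{iu}}{x+M_a^2}.
\label{eq:yb}
\end{equation}

For (c) both orderings in Eq.~(\ref{eq:master}) contribute. They carry opposite hypercharges, and each has an isospin trace of two. They generate a mass term $\delta_B\,\ax\tilde B$. The bino couples to $\ell_iH$ with strength $-g'\kappa_i/\sqrt2$, so its exchange gives
\begin{equation}
y_i^{\rm(c)}=\frac{g'\kappa_i\,\delta_B}{\sqrt2M_1},\qquad
\delta_B=-\sqrt2\,g'\xi\mu\int_k\frac{G_{uu}-G_{dd}}{x+\mu^2}.
\label{eq:yc}
\end{equation}

By Eq.~(\ref{eq:G}), every integral converges at both ends. The corresponding loops in the low-energy theory are scaleless and vanish. To write the sum, define
\begin{equation}
I_n(z_1,\dots,z_r)=\int_0^\infty\frac{x^n\,dx}{\prod_j(x+z_j^2)}
=(-1)^{n+1}\sum_j\frac{z_j^{2n}\ln z_j^2}{\prod_{l\ne j}(z_l^2-z_j^2)},\qquad n\le r-2 .
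\end{equation}
Inserting Eq.~(\ref{eq:G}) into Eqs.~(\ref{eq:ya})--(\ref{eq:yc}) gives our main result,
\begin{equation}
\boxed{\;y_i=\frac{\xi}{16\pi^2}\,\big(P_i\kappa_i+P_i'\kappa_i'\big)\;}
\label{eq:main}
\end{equation}
with
\begin{align}
P_i={}&m_i^2\sum_a\gamma_a\Big[s_\beta c_\beta I_1(m_i,M_a,\mu)+c_\beta^2M_a\mu\,I_0(m_i,M_a,\mu)
-s_\beta^2\frac{M_a}{\mu}I_0(m_i,M_a)\Big]\nonumber\\
&+g'^2\cos2\beta\,\frac{\mu}{M_1}\,m_A^2\,I_0(m_A,\mu),
\label{eq:P}\\
P_i'={}&-m_i^2\sum_a\gamma_a\Big[s_\beta^2I_2(m_i,M_a,\mu,m_A)+s_\beta c_\beta M_a\mu\,I_1(m_i,M_a,\mu,m_A)\nonumber\\
&\hspace{27mm}+s_\beta c_\beta\frac{M_a}{\mu}I_1(m_i,M_a,m_A)\Big].
\label{eq:Pp}
\end{align}
Both functions are unchanged when all masses are rescaled together, so the effect does not decouple.

SUSY provides a check on the sign and normalization of the triangle. Replacing $\ell_i$ by $d$ turns Eq.~(\ref{eq:ya}) into a divergent correction to $\xi$. With $\gamma=\gamma_1+\gamma_2$, it contributes $-2\gamma$ to $16\pi^2\,d\ln\xi/d\ln Q$. Gaugino loops on the $d$ and $\Phi_u$ legs add $\gamma/2+\gamma$, and gauge bosons add $-3\gamma/2$. The total is $-(3g^2+g'^2)$, as the nonrenormalization theorem requires~\cite{Martin}.

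For a degenerate spectrum, $m_i=m_A=M_a=|\mu|=m$, let $\eta={\rm sign}\,\mu$. The integrals are then elementary:
\begin{equation}
P=\gamma\left[\frac{s_\beta c_\beta}{2}+\eta\Big(\frac{c_\beta^2}{2}-s_\beta^2\Big)\right]+\eta g'^2\cos2\beta,\qquad
P'=-\frac{\gamma}{3}\big(s_\beta^2+2\eta s_\beta c_\beta\big).
\label{eq:deg}
\end{equation}
For example, at large $\tan\beta$ and $\kappa_i'=0$, the ratio of $y_iv$ to the mixing mass in Eq.~(\ref{eq:tree}) is
\begin{equation}
\frac{3m^2}{16\pi^2v^2}\simeq\rat{m}{1.3\TeV}{2}.
\end{equation}

\subsection{Decay rate}

A Majorana singlet with small mixing angles $\theta_i$ decays to $\gamma\nu$ and $\gamma\bar\nu$ through a $W$ loop, at the combined rate $9\alpha G_F^2m_{\ax}^5\sum_i\theta_i^2/(256\pi^4)$~\cite{PW}. With $\theta_i=y_iv/m_{\ax}$, this gives
\begin{equation}
\tau_\gamma^{-1}=\frac{9\alpha G_F^2v^2m_{\ax}^3}{256\pi^4}\sum_iy_i^2
=10^{-28}\,{\rm s}^{-1}\rat{m_{\ax}}{7\keV}{3}\sum_i\rat{y_i}{1.33\times10^{-13}}{2}.
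\label{eq:rate}
\end{equation}

All other contributions come from operators of dimension six or more. To compare them, note that Eq.~(\ref{eq:rate}) corresponds to a transition moment of order $eg^2\xi\kappa/[(16\pi^2)^2v]$. A dipole operator generated at the scale $m$ needs at least one loop, and gives a moment of order $eg^2\xi\kappa v/(16\pi^2m^2)$. Up to logarithms, its relative size is
\begin{equation}
16\pi^2v^2/m^2\simeq(2.2\TeV/m)^2 .
\label{eq:power}
\end{equation}
This covers the anomaly vertex. The stau loop of~\cite{Liew} is of the same relative order if the axino--bino mixing in it is taken from Eq.~(\ref{eq:yc}), and is smaller with tree-level mixing. Standard Model running between $m$ and $v$ changes $y_i$ by a few percent for the masses used below.

We now specialize to purely trilinear RPV, meaning that $\mu_i=b_i=m^2_{id}=0$ at some scale $\Lambda$. We switch on one coupling $\lambda$, either $\lambda_{i33}$ with $(f,N)=(\tau,1)$ or $\lambda'_{i33}$ with $(f,N)=(b,3)$. Let $y_f$ be the Yukawa coupling of $f$, let $m_L$ and $m_R$ be its sfermion masses, and let $A_\lambda\lambda$ and $A_fy_f$ be the soft trilinear terms. The one-loop renormalization group equations~\cite{dCW,Nardi,Martin} contain the sources
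\begin{align}
16\pi^2\frac{d(\mu_i/\mu_0)}{d\ln Q}&\supset N\lambda y_f,\qquad\qquad
16\pi^2\frac{db_i}{d\ln Q}\supset N\lambda y_f\,(b_0+2A_\lambda\mu),\nonumber\\
16\pi^2\frac{dm^2_{id}}{d\ln Q}&\supset N\lambda y_f\,\big(m^2_{H_d}+m_i^2+2m_L^2+2m_R^2+2A_\lambda A_f\big),
\end{align}
where $b_0=\mathcal M^2_{du}$.

Restoring $\mu_i=0$ requires a rotation of $(H_d,L_i)$ through the angle $\epsilon=\mu_i/\mu_0$. This shifts $b_i$ by $-\epsilon b_0$ and $m^2_{id}$ by $\epsilon(m_i^2-m^2_{H_d})$. The remaining terms in the equations either cancel in $b_i/\mu$ or are proportional to $y_b^2$ and $y_\tau^2$, which are negligible at moderate $\tan\beta$. Therefore
\begin{align}
m^2_{id}&=-\frac{N}{8\pi^2}\int_m^\Lambda\frac{dQ}{Q}\,\lambda y_f\,\big(m_i^2+m_L^2+m_R^2+A_\lambda A_f\big),\nonumber\\
\frac{b_i}{\mu}&=-\frac{N}{8\pi^2}\int_m^\Lambda\frac{dQ}{Q}\,\lambda y_fA_\lambda .
\label{eq:rg}
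\end{align}

These are the only sources of $t\equiv\ln(\Lambda/m)$ in $y_i$ at this order. Soft breaking generates no divergent Yukawa coupling outside the superpotential, and the superpotential keeps the form~(\ref{eq:W}). Two-loop matching terms with an explicit $\lambda$ vertex are thus of relative order $1/t$. Equations~(\ref{eq:kappa}), (\ref{eq:main}), (\ref{eq:rate}) and~(\ref{eq:rg}) determine the lifetime to this accuracy.

For a concrete case, set $m_i=m_L=m_R=m_A=M_1=M_2=m$ and $A_\lambda=A_f=0$, and leave $\mu$ free. Evaluating the integrands of Eq.~(\ref{eq:rg}) at $Q=m$ gives
\begin{equation}
\kappa v=\frac{3N\lambda m_ft}{8\pi^2},\qquad\kappa'=-\kappa\tan\beta .
\label{eq:kv}
\end{equation}
It follows that
\begin{equation}
|y|=\frac{\sqrt2\,m}{3f_a}\frac{F|\kappa|}{16\pi^2},\qquad
F\equiv\frac{|\mu|}{m}\,\big|P-P'\tan\beta\big| .
\end{equation}
For $\lambda_{i33}$, with $m_\tau=1.78\GeV$, the lifetime is
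\begin{equation}
\tau_\gamma\simeq\frac{1.3\times10^{28}\,{\rm s}}{F^2}
\rat{10^{-2}}{\lambda_{i33}}{2}\rat{10}{t}{2}\rat{7\keV}{m_{\ax}}{3}
\rat{f_a}{10^{12}\GeV}{2}\rat{1\PeV}{m}{2}.
\label{eq:tau}
\end{equation}
This replaces Eq.~(\ref{eq:liew}) when the superpartners are heavy.

From here on we use $g^2=0.37$ and $g'^2=0.14$, appropriate near 1 PeV, together with $t=10$, $\mu<0$ and $\tan\beta=3$. This $\tan\beta$ gives a Higgs mass near 125 GeV for PeV-scale stops~\cite{Bagnaschi}. For $|\mu|=m$, Eq.~(\ref{eq:deg}) gives $F=0.92$. For $|\mu|\ll m$, graph (b) dominates, and Eqs.~(\ref{eq:P})--(\ref{eq:Pp}) give
\begin{equation}
F\simeq\gamma\left[\frac{s_\beta^2}{2}+\Big(s_\beta c_\beta+\frac{s_\beta^2\tan\beta}{2}\Big)\frac{|\mu|}{m}\right]
=0.28+1.03\,\frac{|\mu|}{m}.
\end{equation}

\subsection{Constraints}

The laboratory limit $\lambda_{i33}\lesssim0.07\,(m_{\tilde\tau_R}/100\GeV)$~\cite{Barbier} is irrelevant at these masses. The important constraint is the neutrino mass.

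It receives the tree-level term in Eq.~(\ref{eq:tree}) and a fermion--sfermion loop~\cite{HS,Barbier}. For our spectrum the loop has magnitude $N\lambda^2m_f^2|\mu|\tan\beta/(8\pi^2m^2)$. We add the two magnitudes, so that no cancellation is assumed. With Eq.~(\ref{eq:kv}) the sum is
\begin{equation}
\bar m_\nu=\frac{\kappa^2v^2}{m}\left[\frac{g^2+g'^2}{2}+\frac{8\pi^2\tan\beta}{9Nt^2}\frac{|\mu|}{m}\right].
\label{eq:mnu}
\end{equation}

At fixed $\bar m_\nu$ we have $\kappa^2\propto m$. The rate from the anomaly vertex then scales as $\bar m_\nu/(mf_a^2)$, which is why Ref.~\cite{CDSU} was led to a light neutralino. The rate~(\ref{eq:rate}) instead scales as
\begin{equation}
\tau_\gamma^{-1}\propto\bar m_\nu\,m^3/f_a^2 .
\end{equation}
For $|\mu|=m$ and $\bar m_\nu=0.03$ eV, the benchmark line is obtained from $\lambda_{i33}$ when
\begin{equation}
f_a\simeq9\times10^{11}\GeV\,(m/1\PeV)^{3/2}.
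\end{equation}
The whole range $f_a=10^9$--$10^{11}\GeV$ of~\cite{Liew} is covered by $m\simeq10$--$230\TeV$, and heavier spectra reach larger $f_a$.

Table~\ref{tab} lists two points that also give the DM abundance, as computed in the next section. At these points the new rate exceeds those from the stau-loop formula, the anomaly vertex and the tree-level mixing by at least eight orders of magnitude.

\begin{table}[t]
\centering
\begin{tabular}{lcc}
\hline
 & I & II\\
\hline
$m$ & 800 TeV & 300 TeV\\
$|\mu|$ & 800 TeV & 5 TeV\\
$f_a$ [GeV] & $6.7\times10^{11}$ & $7.0\times10^{10}$\\
$\lambda_{233}$ & $1.0\times10^{-2}$ & $8.7\times10^{-3}$\\
\hline
$\kappa v$ [MeV] & 6.8 & 5.9\\
$F$ & 0.92 & 0.30\\
$\bar m_\nu$ [eV] & 0.030 & 0.030\\
$\Omega_{\ax}h^2$ & 0.12 & 0.12\\
$\tau_\gamma$ [s] from Eq.~(\ref{eq:tau}) & $1.1\times10^{28}$ & $1.1\times10^{28}$\\
\hline
$\tau_\gamma$ [s] from Eq.~(\ref{eq:liew}) with $\hat g=10^{-2}$ & $5\times10^{46}$ & $1.5\times10^{43}$\\
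$\tau_\gamma$ [s] from the anomaly vertex alone & $9\times10^{38}$ & $2\times10^{36}$\\
$\tau_\gamma$ [s] from the mixing in Eq.~(\ref{eq:tree}) alone & $4\times10^{39}$ & $8\times10^{36}$\\
\hline
\end{tabular}
\caption{Two parameter points with $m_{\ax}=7\keV$. The anomaly entry uses $\Gamma=7\times10^{-42}\GeV\,(r_1^2+3r_2^2)(10^9\GeV/f_a)^2$ from~\cite{CDSU}, with neutrino--gaugino mixings $r_a=g_a\kappa v/(\sqrt2M_a)$.}
\label{tab}
\end{table}

The expansions are under control at both points. At point II, Eq.~(\ref{eq:power}) is below 0.2 even if $m$ is replaced by $|\mu|$. The hierarchy there also enhances higher loops, but their expansion parameter is only $\gamma s_\beta c_\beta m/(16\pi^2|\mu|)\simeq0.07$. The least accurate step is Eq.~(\ref{eq:kv}), which omits the running of the integrands and terms of order $1/t$. We expect these to shift the required $\lambda$ by tens of percent.

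\section{Cosmological and collider implications}
\label{sc:co}

\subsection{Cosmology}

For a reheating temperature above $|\mu|$, the coupling $\xi$ produces axinos by freeze-in~\cite{ChunFI,BCI}. By Eq.~(\ref{eq:L}), each of the eight Higgsino states decays to an axino and the light Higgs doublet with width $\Gamma=\xi^2|\mu|/(32\pi)$. The yield per parent state is $135\,\Gamma M_{\rm Pl}/(1.66\cdot8\pi^3g_*^{3/2}\mu^2)$, where $M_{\rm Pl}=1.22\times10^{19}\GeV$~\cite{Hall}. Hence
\begin{equation}
\Omega_{\ax}h^2\simeq0.67\,\frac{m_{\ax}}{7\keV}\,\frac{|\mu|}{1\TeV}
\rat{10^{10}\GeV}{f_a}{2}\rat{160}{g_*}{3/2}.
\label{eq:omega}
\end{equation}
We take $g_*=160$ at point I, where the other superpartners are partly populated, and $g_*=110$ at point II. Scatterings and thermal masses are omitted, so the normalization is uncertain by a factor of order one.

For $|\mu|=m$ and $\Omega_{\ax}h^2=0.12$, we can eliminate $f_a$ from Eq.~(\ref{eq:tau}):
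\begin{equation}
\tau_\gamma\simeq8.6\times10^{27}\,{\rm s}\,\rat{10^{-2}}{\lambda_{i33}}{2}\rat{7\keV}{m_{\ax}}{2}\frac{1\PeV}{m}.
\label{eq:taudm}
\end{equation}
Null line searches now bound the trilinear coupling. INTEGRAL/SPI gives $\tau_\gamma\gtrsim10^{20}$--$10^{21}$ yr for masses between 40 keV and 14 MeV~\cite{Fischer}. The weaker of these values implies
\begin{equation}
|\lambda_{i33}|\lesssim1.2\times10^{-3}\,\frac{100\keV}{m_{\ax}}\rat{1\PeV}{m}{1/2}.
\label{eq:bound}
\end{equation}

This limit tightens with increasing $m$, unlike the sfermion-loop limits of~\cite{CDU}. For comparison, $\bar m_\nu<0.05$ eV requires only $|\lambda_{i33}|\lesssim1.5\times10^{-2}(m/1\PeV)^{1/2}$. If $\lambda_{i33}$ is large enough to give $\bar m_\nu=0.03$ eV, Eq.~(\ref{eq:bound}) becomes an upper limit on the superpartner scale,
\begin{equation}
m\lesssim100\TeV\times\frac{100\keV}{m_{\ax}} .
\end{equation}
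These numbers refer to the degenerate spectrum. For other spectra Eq.~(\ref{eq:main}) should be used, since its terms can partly cancel.

A 7 keV axino faces a separate problem from structure formation. Freeze-in by two-body decay requires a mass above about 15 keV from the Lyman-$\alpha$ forest~\cite{Decant}, and about 20 keV from satellite counts~\cite{DEramo}. The points of Table~\ref{tab} are therefore too warm in a standard thermal history. Reference~\cite{Bae} addressed this with entropy from saxion decay, and the same remedy applies here.

A dilution factor $\Delta$ lowers the mass limit by $\Delta^{1/3}$, so $\Delta\simeq20$ is needed. At fixed abundance, lifetime and $\bar m_\nu$, Eqs.~(\ref{eq:tau}), (\ref{eq:mnu}) and~(\ref{eq:omega}) give $m\propto\Delta^{-1/2}$ and $f_a\propto\Delta^{-3/4}$. Point I then moves to $m\simeq180\TeV$ and $f_a\simeq7\times10^{10}\GeV$. No dilution is needed in the mass range of Eq.~(\ref{eq:bound}).

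We have assumed that the gravitino and saxion add no DM. Axions are subdominant at point II for a misalignment angle of order one, and at point I for an angle below about 0.3. A single coupling $\lambda_{233}$ conserves $B/3-L_e$ and $B/3-L_\tau$. It therefore need not erase the baryon asymmetry, provided that slepton flavor mixing is small~\cite{DR}. We do not explain the hierarchy $m_{\ax}\ll m$, which in supergravity requires special structure or tuning~\cite{CEH}.

\subsection{Collider phenomenology}

An axino line from trilinear RPV does not imply a light stau, so stau searches cannot rule out this explanation. The $LQD$ operator was disfavored in~\cite{Liew} because it called for a light sbottom. That objection also disappears: $\lambda'_{i33}$ generates $\kappa_i$ and $\kappa_i'$ through Eq.~(\ref{eq:rg}) however heavy the squarks are. For this operator, QCD running should be kept inside the integrals.

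The Higgsino can still be much lighter than the other superpartners, because $F$ stays finite for $|\mu|\ll m$. At point II its decay to the axino alone limits its lifetime to about $10^{-11}$ s, so it is harmless for nucleosynthesis.

\section{Conclusions}

We have computed the leading amplitude for $\ax\to\gamma\nu$ in the R-parity violating DFSZ model with heavy superpartners. The axino--lepton--Higgs coupling vanishes at tree level, and its one-loop value is given by Eqs.~(\ref{eq:main})--(\ref{eq:Pp}). A trilinear coupling is enough to generate it, without any additional field or PQ-charged operator.

The resulting rate increases with the superpartner scale. A lifetime of $10^{28}$ s at 7 keV is compatible with neutrino masses for $f_a$ from $10^9$ to $10^{12}\GeV$, with sleptons from about 10 TeV to 1 PeV. If the 3.5 keV feature is not due to DM, the same result lets X-ray and gamma-ray searches constrain this model at superpartner masses far above the reach of colliders.

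\begin{thebibliography}{99}
\small
\bibitem{Bulbul} E.~Bulbul et al., Astrophys.\ J.\ 789 (2014) 13, arXiv:1402.2301.
\bibitem{Boyarsky} A.~Boyarsky, O.~Ruchayskiy, D.~Iakubovskyi and J.~Franse, Phys.\ Rev.\ Lett.\ 113 (2014) 251301, arXiv:1402.4119.
\bibitem{Dessert} C.~Dessert, N.~L.~Rodd and B.~R.~Safdi, Science 367 (2020) 1465, arXiv:1812.06976.
\bibitem{Roach} B.~M.~Roach et al., arXiv:2207.04572.
\bibitem{Zadorozhna} L.~Zadorozhna, D.~Malyshev and O.~Ruchayskiy, arXiv:2610.01877.
\bibitem{Kong} K.~Kong, J.-C.~Park and S.~C.~Park, Phys.\ Lett.\ B 733 (2014) 217, arXiv:1403.1536.
\bibitem{ChoiSeto} K.-Y.~Choi and O.~Seto, Phys.\ Lett.\ B 735 (2014) 92, arXiv:1403.1782.
\bibitem{Liew} S.~P.~Liew, JCAP 05 (2014) 044, arXiv:1403.6621.
\bibitem{CDSU} S.~Colucci, H.~K.~Dreiner, F.~Staub and L.~Ubaldi, arXiv:1507.06200.
\bibitem{Chun} E.~J.~Chun, Phys.\ Lett.\ B 454 (1999) 304, hep-ph/9901220; K.~Choi, E.~J.~Chun and K.~Hwang, Phys.\ Rev.\ D 64 (2001) 033006, hep-ph/0101026.
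\bibitem{ChunKim} E.~J.~Chun and H.~B.~Kim, JHEP 10 (2006) 082, hep-ph/0607076.
\bibitem{Bae} K.~J.~Bae, A.~Kamada, S.~P.~Liew and K.~Yanagi, arXiv:1707.02077.
\bibitem{CDU} S.~Colucci, H.~K.~Dreiner and L.~Ubaldi, arXiv:1807.02530.
\bibitem{dCW} B.~de Carlos and P.~L.~White, Phys.\ Rev.\ D 54 (1996) 3427, hep-ph/9602381.
\bibitem{Nardi} E.~Nardi, Phys.\ Rev.\ D 55 (1997) 5772, hep-ph/9610540.
\bibitem{JV} A.~S.~Joshipura and S.~K.~Vempati, hep-ph/9903435.
\bibitem{DL} S.~Davidson and M.~Losada, Phys.\ Rev.\ D 65 (2002) 075025, hep-ph/0010325.
\bibitem{IKT} K.~Ishikawa, T.~Kitahara and M.~Takimoto, Phys.\ Rev.\ Lett.\ 113 (2014) 131801, arXiv:1405.7371.
\bibitem{DFSZ} M.~Dine, W.~Fischler and M.~Srednicki, Phys.\ Lett.\ B 104 (1981) 199; A.~R.~Zhitnitsky, Sov.\ J.\ Nucl.\ Phys.\ 31 (1980) 260; J.~E.~Kim and H.~P.~Nilles, Phys.\ Lett.\ B 138 (1984) 150.
\bibitem{Martin} S.~P.~Martin, \emph{A Supersymmetry Primer}, hep-ph/9709356.
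\bibitem{PW} P.~B.~Pal and L.~Wolfenstein, Phys.\ Rev.\ D 25 (1982) 766.
\bibitem{Bagnaschi} E.~Bagnaschi, G.~F.~Giudice, P.~Slavich and A.~Strumia, JHEP 09 (2014) 092, arXiv:1407.4081.
\bibitem{Barbier} R.~Barbier et al., Phys.\ Rept.\ 420 (2005) 1, hep-ph/0406039.
\bibitem{HS} L.~J.~Hall and M.~Suzuki, Nucl.\ Phys.\ B 231 (1984) 419.
\bibitem{ChunFI} E.~J.~Chun, Phys.\ Rev.\ D 84 (2011) 043509.
\bibitem{BCI} K.~J.~Bae, K.~Choi and S.~H.~Im, JHEP 08 (2011) 065, arXiv:1106.2452.
\bibitem{Hall} L.~J.~Hall, K.~Jedamzik, J.~March-Russell and S.~M.~West, JHEP 03 (2010) 080, arXiv:0911.1120.
\bibitem{Fischer} S.~Fischer, D.~Malyshev, L.~Ducci and A.~Santangelo, arXiv:2211.06200.
\bibitem{Decant} Q.~Decant, J.~Heisig, D.~C.~Hooper and L.~Lopez-Honorez, arXiv:2111.09321.
\bibitem{DEramo} F.~D'Eramo, A.~Lenoci and A.~Dekker, arXiv:2506.13864.
\bibitem{DR} H.~K.~Dreiner and G.~G.~Ross, Nucl.\ Phys.\ B 410 (1993) 188.
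\bibitem{CEH} C.~Cheung, G.~Elor and L.~J.~Hall, Phys.\ Rev.\ D 85 (2012) 015008, arXiv:1104.0692.
\end{thebibliography}

\end{document}
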